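# On Inhibition of Rayleigh–Taylor Instability by a Horizontal Magnetic Field for Arbitrary Small Perturbations, and the Formation of Current Sheets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Jiang and Zhao proved that a horizontal magnetic field of strength $|m|>m_{\rm C}$ inhibits the Rayleigh–Taylor instability of a two-dimensional inviscid, non-resistive fluid with velocity damping. Their theorem requires the initial density to be constant on each magnetic field line. We remove this restriction. Every perturbation of small size $\varepsilon$ generates a global solution that stays within $O(\varepsilon)$ of the equilibrium in $L^\infty$. The density profile may be merely measurable, and only derivatives along the field lines need be small. For $H^4$ data the gradient grows at most like $\varepsilon e^{C\varepsilon^2t}$. We prove that this exponential rate is attained: for every $|m|>m_{\rm C}$, there are arbitrarily small smooth density perturbations that produce a current sheet as $t\to\infty$. Hence stability in Sobolev norms does not extend to general data.

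## 1. Introduction

A heavy fluid resting on a lighter one is subject to the Rayleigh–Taylor (RT) instability. In a perfectly conducting fluid, magnetic tension opposes the overturning, an effect first examined by Kruskal and Schwarzschild [10]. Wang [13] found the critical field strength for the linearized problem. Nonlinear inhibition by fields that cross the walls was studied by Wang [14] and by Jiang–Jiang [6].

For a horizontal field in a two-dimensional slab, the first nonlinear result is due to Jiang–Jiang–Zhao [7]. For an inviscid magnetohydrodynamic (MHD) fluid with velocity damping, they proved exponential stability if $|m|>m_{\rm C}$ and instability if $0<|m|<m_{\rm C}$. They treated the viscous case in [8].

In both papers, the initial density and field are obtained from the equilibrium by one and the same area-preserving map. In particular $M^0\cdot\nabla\rho^0=0$, which excludes even a small density bump in the undisturbed field. This issue does not arise for homogeneous fluids, for which we refer to [15, 4] in the damped case and to [2, 3] in the viscous case.

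The restriction reflects a real change in the dynamics. If the density varies along a field line, the line sags, and the fluid slides along it. Neighbouring lines may slide by different amounts. We show that this sliding can destroy every uniform Hölder bound across the field lines, and that the field nevertheless inhibits the RT instability.

| | Theorem 1.1 of [7] | Theorem 1.1 below |
|---|---|---|
| initial density | constant on field lines | no constraint |
| density profile | $C^4$ | $L^\infty$ |
| smallness | in $H^4$ | derivatives along field lines only |

### 1.1. Mathematical formulation for the magnetic RT problem

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, $\Omega=\mathbb T\times(0,h)$ and $a,g>0$. With the permeability normalized to one, the equations are

$$
\begin{cases}
\rho_t+v\cdot\nabla\rho=0,\\
\rho(v_t+v\cdot\nabla v+av)+\nabla P=M\cdot\nabla M-\rho g\mathbf e_2,\\
M_t+v\cdot\nabla M=M\cdot\nabla v,\\
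\operatorname{div}v=\operatorname{div}M=0,\qquad v_2|_{\partial\Omega}=M_2|_{\partial\Omega}=0.
\end{cases}\tag{1.1}
$$

Here $\rho$, $v$, $M$ and $P$ are the density, velocity, magnetic field and total pressure. The boundary condition on $M$ also holds for the solutions in [7].

We perturb the equilibrium $(\bar\rho(x_2),0,m\mathbf e_1)$, where $\inf\bar\rho>0$, and write $\varrho=\rho-\bar\rho$ and $N=M-m\mathbf e_1$. By symmetry we take $m>0$. Let $\langle f\rangle$ be the mean of $f$ over $\mathbb T$, and let $\mathcal V=\{\phi\in H^1_0(\Omega):\langle\phi\rangle=0\}$. The critical number is given by

$$
m_{\rm C}^2=\sup_{0\ne\phi\in\mathcal V}\frac{-2g\int\bar\rho\,\phi\,\partial_2\phi}{\int|\nabla\phi|^2}.\tag{1.2}
$$

An integration by parts shows that this is the number in [7], with $\phi$ the vertical component of their test field. Formula (1.2) makes sense for $\bar\rho\in L^\infty$.

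### 1.2. Reformulation in flux coordinates

Suppose $M_1>0$. Then $M=(\partial_2\psi,-\partial_1\psi)$, where $\psi$ is transported by $v$, and the field lines are graphs. We label each line by its mean height $y$, which is conserved by incompressibility. Thus the lines are

$$x_1=x,\qquad x_2=y+\phi(x,y,t),\qquad \phi\in\mathcal V,$$

and $\psi$ is a fixed function of $y$. Put $b(y)=d\psi/dy$ and

$$
J=1+\phi_y,\quad u=v_1,\quad V=(Ju,\ v_2-u\phi_x),\quad W=(\phi_y,-\phi_x),\quad F=\begin{pmatrix}1&0\\ \phi_x&J\end{pmatrix}.
$$

In these coordinates we write $\nabla=(\partial_x,\partial_y)$ and $W^\perp=(-W_2,W_1)=\nabla\phi$. We have

$$v=J^{-1}FV,\qquad M=bJ^{-1}(1,\phi_x).$$

The material derivative is $D=\partial_t+u\partial_x$, and the derivative along $M$ is $bJ^{-1}\partial_x$. The fields $V$ and $W$ are divergence-free in $(x,y)$ and tangent to the walls. Since $\phi_t=V_2$, we have $W_t+V_x=0$. Differentiating $u=V_1/J$ and $v_2=D\phi$, and likewise $M$, gives

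$$
Dv=J^{-1}F(V_t+2uV_x-u^2W_x),\qquad bJ^{-1}M_x=-b^2J^{-3}FW_x.\tag{1.3}
$$

Let $\partial_x^{-1}f$ be the mean-zero primitive of $f-\langle f\rangle$. Define the drift $\zeta(y,t)$ by $\zeta_t=\langle V_1\rangle$ and $\zeta|_{t=0}=0$, and set

$$s=x-\zeta+\partial_x^{-1}W_1.$$

Then $s_x=J$ and $s_t=-V_1$, so $Ds=0$. Consequently

$$
\rho=r(y)+\sigma,\qquad \sigma=\Sigma(s,y),\qquad\langle\Sigma\rangle=0,\tag{1.4}
$$

where $r$ and $\Sigma$ are determined by the initial data. Define

$$
G=J^{-1}F^{\rm T}F,\quad \kappa=b^2J^{-2}-\rho u^2,\quad A=\rho G,\quad B=2uA,\quad K=\kappa G,
$$

and $q=P+g\int_0^yr$. Multiplying the momentum equation by $F^{\rm T}$ and using (1.3), we obtain the transformed problem

$$
\begin{cases}
A(V_t+aV)+BV_x+KW_x+grW^\perp+\nabla q=-g\sigma(\mathbf e_2+W^\perp),\\
W_t+V_x=0,\qquad \zeta_t=\langle V_1\rangle,\\
V\in\mathcal H,\quad W\in\mathcal H_0,\qquad (V,W,\zeta)|_{t=0}=(V^0,W^0,0).
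\end{cases}\tag{1.5}
$$

Here $\mathcal H$ is the space of divergence-free $L^2$ fields tangent to the walls, and $\mathcal H_0=\{Z\in\mathcal H:\langle Z\rangle=0\}$.

These steps are reversible. The evolution equations differentiate $\rho,v,M$ only in $t$ and $x$. Hence a solution of (1.5) in the class defined below gives, through a bi-Lipschitz change of variables, a distributional solution of (1.1) in conservation form.

The density is constant on field lines exactly when $\Sigma=0$. The data of [7] have $\Sigma=0$, $r=\bar\rho$ and $b=m$.

### 1.3. Notations

On a fixed line we write $|f|_k=\|f(\cdot,y)\|_{H^k(\mathbb T)}$. We set

$$
\|f\|_{p,k}=\big\||f|_k\big\|_{L^p(0,h)},\qquad \|f\|_{X^k}=\|f\|_{2,k}+\|f\|_{\infty,k-2}\quad(k\ge2).
$$

These norms contain no $y$-derivative. We also write $f^*(t)=\sup_{0\le t'\le t}|f(t')|$.

By a *solution* of (1.5) we mean one for which, on bounded time intervals, $(V,W)$ is bounded in $X^4$, $(V_t,\nabla q)$ is bounded in $X^3$, and $\inf J>0$.

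The stability condition is that, for some $\mu>0$,

$$
\mu\le r,b\le\mu^{-1},\qquad \int\big(b^2|\nabla\phi|^2+2gr\phi\phi_y\big)\ge\mu\int|\nabla\phi|^2\quad\text{for all }\phi\in\mathcal V.\tag{1.6}
$$

If $m>m_{\rm C}$, it holds uniformly for $(r,b)$ near $(\bar\rho,m)$ in $L^\infty$. Unless stated otherwise, the positive constants $c$ and $C$, and those in $\lesssim$, depend only on $\mu,a,g,h$.

### 1.4. Main results

**Theorem 1.1 (Stability).** *Let $r,b\in L^\infty(0,h)$ satisfy (1.6). There are $\delta,\gamma>0$, depending only on $\mu,a,g,h$, with the following property. If $(V^0,W^0)\in\mathcal H\times\mathcal H_0$ and*

$$\beta:=\|\Sigma\|_{X^4},\qquad \varepsilon:=\|(V^0,W^0)\|_{X^4}+\beta\le\delta,$$

*then (1.5) has a unique global solution. Moreover:*

1. *For a.e. $t>0$,*
$$
\|(V,W)\|_{X^4}+\|(V_t,\nabla q)\|_{X^3}\lesssim\varepsilon e^{-\gamma t}+\beta,\qquad\|\sigma\|_{X^4}\lesssim\beta,\tag{1.7}
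$$
$$
\|V\|_{X^3}+\|V_t\|_{X^2}\lesssim\varepsilon e^{-\gamma t}+\beta^2.\tag{1.8}
$$

2. *If $r,b,\Sigma,V^0,W^0$ are smooth, so is the solution. If also $\Sigma=0$, then $(V,W)$ decays exponentially in every $C^k(\overline\Omega)$.*

3. *In the smooth case, if $|r'|,|b'|\le\mu^{-1}$, then*
$$
\|\partial_y(V,W,\sigma)\|_{\infty,1}\lesssim\varepsilon_1e^{C\beta^2t},\qquad \varepsilon_1:=\varepsilon+\|\partial_y(V^0,W^0,\Sigma)\|_{\infty,1}.\tag{1.9}
$$

**Remark 1.1.** The theorem allows density jumps and current-vortex sheets on field lines. It therefore covers two fluids of densities $\rho_+>\rho_-$ with an interface at height $h_0$. In that case (1.2) gives
$$m_{\rm C}^2=\frac{g(\rho_+-\rho_-)}{\coth h_0+\coth(h-h_0)}.$$

In the original variables we obtain the following statement, in which the constants depend on $\bar\rho,m,a,g,h$.

**Corollary 1.1.** *Let $\bar\rho\in C^4[0,h]$ and $m>m_{\rm C}$. Let $v^0$ and $N^0$ be divergence-free and tangent to the walls. If $\varepsilon:=\|(\varrho^0,v^0,N^0)\|_{H^4}$ is sufficiently small, then (1.1) has a unique solution with $(\rho,v,M,\nabla P)\in L^\infty_{\rm loc}([0,\infty);H^4)$. It satisfies*

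$$
\|(\varrho,v,N)\|_{L^\infty}+\sum_{j=1}^4\|(M\cdot\nabla)^j(\varrho,v,N)\|_{L^2}\le C\varepsilon,\tag{1.10}
$$

$$
\|v\|_{L^\infty}\le C(\varepsilon e^{-\gamma t}+\varepsilon^2),\qquad \|\nabla(\varrho,v,N)\|_{L^\infty}\le C\varepsilon e^{C\varepsilon^2t},\tag{1.11}
$$

*and $\|v(t)\|_{L^2}\to0$. It is smooth if $\bar\rho$ and the data are.*

*If $M^0\cdot\nabla\rho^0=0$, the solution converges exponentially to $(r(x_2),0,b(x_2)\mathbf e_1)$ in $L^\infty$, and in every $C^k$ in the smooth case.*

One might hope to replace (1.10) by a uniform $H^4$ bound, as holds for the data of [7]. The next theorem shows that this is impossible, however strong the field is.

**Theorem 1.2 (Formation of a current sheet).** *Let $\bar\rho$ be smooth and $m>m_{\rm C}$. There are $S\in C^\infty(\overline\Omega)$ and $c_0,c,C>0$ such that, for all small $\varepsilon>0$, the solution with $(\varrho^0,v^0,N^0)=(\varepsilon S,0,0)$ has a field line $y_*\in(0,h)$ with the following property. Suppose*

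$$
t\ge T_\varepsilon:=C\varepsilon^{-2}\log(1/\varepsilon),\qquad y<y_*<y',\qquad e^{-c_0\varepsilon^2t}\le|y-y_*|,\,|y'-y_*|\le\varepsilon^2.
$$

*Then, in flux coordinates,*

$$
\begin{aligned}
\max_x|\rho(x,y',t)-\rho(x,y,t)|&\ge c\varepsilon,\\
\max_x|M_1(x,y',t)-M_1(x,y,t)|&\ge c\varepsilon^2.
\end{aligned}\tag{1.12}
$$

*Consequently, for $t\ge T_\varepsilon$,*

$$
\|\nabla\rho\|_{L^\infty}\ge c\varepsilon e^{c_0\varepsilon^2t},\qquad \|\operatorname{curl}M\|_{L^\infty}\ge c\varepsilon^2e^{c_0\varepsilon^2t},\tag{1.13}
$$

*and every Hölder norm of $\rho$ and of $M$ tends to infinity. In addition, $\limsup_{t\to\infty}\|v\|_{L^\infty}\ge c\varepsilon^2$.*

**Remark 1.2.** Thus the term $\varepsilon^2$ and the growth rate $\varepsilon^2$ in (1.11) are both optimal up to constants. The threshold $m_{\rm C}$ cannot be lowered, by [7, Theorem 1.2]. We do not treat the cases $m=m_{\rm C}$ or $a=0$, and we do not claim that the solution converges when $\Sigma\neq0$.

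We briefly describe the proofs. System (1.5) is hyperbolic in $x$ alone, and its constraints are linear. So $x$-derivatives can be estimated in $L^2$ without any $y$-derivative. To close these estimates we need bounds uniform in $y$. The constraints provide them for $V_2$, $W_2$ and $q_x$, and on each line $(V_1,W_1)$ solves a damped wave equation. A circulation identity then governs the slow drift $\zeta$. For the data in Theorem 1.2 it reduces to a continuum model of Kuramoto type [11], in which one line separates two families that settle in different troughs.

Our coordinates are the magnetic analogue of isopycnal coordinates; see Fradin [5]. Norms without vertical regularity appear for the hydrostatic equations in Adim–Bianchini–Duchêne [1], and the initial field lines are straightened in [2]. The physical idea that flux tubes relaxing independently under gravity create current sheets appears in Low–Liu–Berger–Casini [12]. For small-scale formation by gravity without a magnetic field, see Kiselev–Park–Yao [9].

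Sections 2–4 prove the three results in order. Section 5 contains the construction and the regularity of solutions, and Appendix A collects standard inequalities.

## 2. Proof of Theorem 1.1

To construct solutions we shall replace $\partial_x$ in (1.5) by

$$\Lambda=\Lambda_\nu=\partial_x(1-\nu^2\partial_x^2)^{-1/2},\qquad 0\le\nu\le1.$$

We therefore prove the basic estimates uniformly for small $\nu\ge0$.

### 2.1. Preliminary estimates

For $Z\in\mathcal H$ we have $\partial_yZ_2=-\partial_xZ_1$, and for any $q$ we have $\partial_yq_x=\partial_xq_y$. The embedding $H^1(0,h)\subset L^\infty$ therefore gives

$$
\|Z_2\|_{\infty,k}\lesssim\|Z\|_{2,k+1},\qquad \|q_x\|_{\infty,k}\lesssim\|\nabla q\|_{2,k+1}.\tag{2.1}
$$

**Lemma 2.1.** *The problem $rZ+\nabla q=f$, $Z\in\mathcal H$, determines $(Z,\nabla q)$ uniquely, and*

$$\|(Z,\nabla q)\|_{2,k}\lesssim\|f\|_{2,k},\qquad \|(Z,\nabla q)\|_{X^k}\lesssim\|f\|_{X^k}.$$

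*If $\|A-rI\|_{X^4}$ is small, the problem $AZ+\nabla q=f$ is uniquely solvable with the same $X^k$ bound for $2\le k\le4$.*

*Proof.* The Lax–Milgram theorem in $\mathcal H$ gives a solution operator that is bounded in $L^2$ and commutes with $\partial_x$. This proves the first bound. The second follows from (2.1) and $Z_1=(f_1-q_x)/r$. The last assertion follows from a Neumann series and (A.3). ∎

### 2.2. Horizontal-type estimates

In this subsection $A,B,K$ are arbitrary symmetric matrix fields. Consider the linear system for $U=(V,W)\in\mathcal H\times\mathcal H_0$,

$$
A(V_t+aV)+B\Lambda V+K\Lambda W+grW^\perp+\nabla q=f^1,\qquad W_t+\Lambda V=f^2.\tag{2.2}
$$

We also need its scalar version on a single line:

$$
A(V_t+aV)+B\Lambda V+K\Lambda W=f^1,\qquad W_t+\Lambda V=f^2,\qquad\langle W\rangle=0.\tag{2.3}
$$

**Lemma 2.2.** *There are $\delta_1,\gamma>0$ with the following property. Suppose $\nu\le\delta_1$ and*

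$$\|(A-rI,B,K-b^2I)\|_{\infty,2}+\|(A_t,K_t)\|_{L^\infty}\le\delta_1.$$

*Then each solution of (2.2) with $U,U_t,\Lambda U,\nabla q\in L^\infty(0,T;L^2)$ satisfies*

$$
\|U(t)\|_{L^2}\lesssim e^{-2\gamma t}\|U(0)\|_{L^2}+\int_0^te^{-2\gamma(t-t')}\|(f^1,f^2)\|_{L^2}\,dt'.
$$

*The same estimate holds for (2.3) in $L^2(\mathbb T)$, uniformly in $y$.*

*Proof.* All norms in this proof are in $L^2$. Put

$$\xi=-\Lambda^{-1}W\in\mathcal H_0,\qquad Q(W)=g\int rW^\perp\cdot\xi.$$

Then $\|\xi\|\lesssim\|W\|$ and $\xi_t=V-\langle V\rangle-\Lambda^{-1}f^2$. The operators $\Lambda^{-1}$ and $\perp$ are skew-adjoint, and they commute with each other and with $r$. Since $\langle W\rangle=0$, it follows that

$$\frac{d}{dt}Q(W)=2g\int rW^\perp\cdot V+O(\|W\|\|f^2\|).$$

Write $W=(\phi_y,-\phi_x)$ with $\phi\in\mathcal V$. For $\nu=0$, integration by parts in $x$ gives $Q(W)=2g\int r\phi\phi_y$. By (1.6) and (A.5), for small $\delta_1$ we therefore have

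$$\int KW\cdot W+Q(W)\ge\tfrac\mu2\|W\|^2.$$

Set

$$E=\int (AV\cdot V+KW\cdot W)+Q(W),\qquad R=\delta_1\|U\|^2+\|U\|\|(f^1,f^2)\|.$$

Test the first equation of (2.2) with $V$ and with $\xi$. The pressure drops out in both cases, and the commutators of $\Lambda$ with $B$ and $K$ are $O(\delta_1)$ by (A.5). Using the second equation and $\Lambda\xi=-W$, we get

$$
E'+2a\int AV\cdot V\le CR,
$$

$$
\frac d{dt}\int AV\cdot\xi+\int KW\cdot W+Q(W)\le C\|V\|\|U\|+CR.
$$

For a small fixed $\eta>0$, the functional $\tilde E=E+\eta\int AV\cdot\xi$ is equivalent to $\|U\|^2$. After reducing $\delta_1$, it satisfies

$$\tilde E'+4\gamma\tilde E\le C\tilde E^{1/2}\|(f^1,f^2)\|$$

for some $\gamma>0$. This proves the estimate. For (2.3), repeat the argument without $Q$ and $q$. ∎

**Proposition 2.1.** *Let $k\in\{3,4\}$ and $w(t)=w_0e^{-\gamma t}+w_1$ with $w_0,w_1\ge0$. Suppose that*

$$\nu+\|(A-rI,B,K-b^2I)\|_{X^4}+\|(A_t,K_t)\|_{L^\infty}\le\delta_2,$$

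*where $\delta_2\le\delta_1$ is sufficiently small. Let $U$ solve (2.2), with $U,U_t,\Lambda U,\nabla q\in L^\infty(0,T;X^k)$. If $\|U(0)\|_{X^k}\le w(0)$ and $\|(f^1,f^2)\|_{X^k}\le w$, then*

$$\|U\|_{X^k}+\|(V_t,\nabla q)\|_{X^{k-1}}\lesssim w.$$

*Proof.* We may assume $w>0$. Let $\mathcal Q=\operatorname{ess\,sup}_{(0,T)}\|U\|_{X^k}/w$. Lemma 2.1 gives

$$\|(V_t,\nabla q)\|_{X^{k-1}}\lesssim(1+\mathcal Q)w.\tag{2.4}$$

Apply $\partial_x^j$, $j\le k$, to (2.2). By (A.4) and (2.4), the commutators are $O(\delta_2(1+\mathcal Q)w)$ in $L^2$. Since $\int_0^te^{-2\gamma(t-t')}w(t')dt'\lesssim w(t)$, Lemma 2.2 gives

$$\|U\|_{2,k}\lesssim(1+\delta_2\mathcal Q)w.$$

Next move the terms containing $A-rI$, $B$ and $K-b^2I$ to the right side of (2.2). The first estimate of Lemma 2.1 then bounds $\|(V_t,\nabla q)\|_{2,k-1}$ by the same quantity. By (2.1),

$$
\|(V_2,W_2,\Lambda V_2,\Lambda W_2,\partial_tV_2,q_x)\|_{\infty,k-2}\lesssim(1+\delta_2\mathcal Q)w.\tag{2.5}
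$$

On almost every line, the first components of (2.2) form a system (2.3) for $(V_1,W_1)$, with coefficients $A_{11},B_{11},K_{11}$. All the additional source terms are controlled by (2.5). Apply $\partial_x^j$, $j\le k-2$, and use (A.4) and Lemma 2.2 on that line. This gives

$$\|(V_1,W_1)\|_{\infty,k-2}\lesssim(1+\delta_2\mathcal Q)w.$$

Thus $\mathcal Q\le C(1+\delta_2\mathcal Q)$, and so $\mathcal Q\lesssim1$. ∎

### 2.3. A priori stability estimate

Let $(1.5)_\nu$ denote (1.5) with $V_x,W_x$ replaced by $\Lambda V,\Lambda W$, and with $\Sigma$ replaced by its truncation $\Sigma_\nu$ to frequencies at most $1/\nu$. Consider a solution of $(1.5)_\nu$, with $\nu>0$ small, that is $C^1$ in time with values in $X^4$. Put $\mathcal N=\|(V,W)\|_{X^4}+\beta$.

While $\mathcal N$ is small, (A.1), (A.2) and Lemma 2.1 give

$$\|\sigma\|_{X^4}\lesssim\beta,\qquad \|(A-rI,B,K-b^2I)\|_{X^4}+\|V_t\|_{X^3}\lesssim\mathcal N.$$

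Since $W_t=-\Lambda V$ and $s_t=-\langle V_1\rangle-\partial_x^{-1}\Lambda V_1$, we also have $\|(A_t,K_t)\|_{L^\infty}\lesssim\mathcal N$. The source $-g\sigma(\mathbf e_2+W^\perp)$ is $O(\beta)$ in $X^4$.

Proposition 2.1 with $k=4$ now yields (1.7). If $\delta$ is small, a continuity argument shows that (1.7) holds for as long as the solution exists. In Section 5 we deduce the following.

**Proposition 2.2.** *Problem (1.5) has a unique global solution. It satisfies (1.7) and assertion 2 of Theorem 1.1.*

In the rest of this section, $\nu=0$ and $w=\varepsilon e^{-\gamma t}+\beta$.

### 2.4. The static response to the density

By (1.6), there is a unique $\phi^\sigma\in\mathcal V$ with

$$
\int\big(b^2\nabla\phi^\sigma\cdot\nabla\varphi+gr(\phi^\sigma\varphi)_y\big)=-g\int\sigma\varphi\qquad\text{for all }\varphi\in\mathcal V.\tag{2.6}
$$

Put $W^\sigma=(\phi^\sigma_y,-\phi^\sigma_x)$. Taking $\varphi=Z_2$, with $Z\in\mathcal H$ smooth in $x$, shows that for some $q^\sigma$,

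$$b^2W^\sigma_x+gr(W^\sigma)^\perp+\nabla q^\sigma=-g\sigma\mathbf e_2.$$

The linear map $\sigma\mapsto W^\sigma$ commutes with $\partial_x$. Hence $\|W^\sigma\|_{2,k}+\|\nabla q^\sigma\|_{2,k-1}\lesssim\|\sigma\|_{2,k}$. By (2.1) and the first component of the last equation,

$$\|W^\sigma\|_{X^k}\lesssim\|\sigma\|_{2,k},\qquad k=3,4.\tag{2.7}$$

The pair $(V,W-W^\sigma)$ solves (2.2) with coefficients $(rI,0,b^2I)$ and sources

$$
f^1=-(A-rI)(V_t+aV)-BV_x-(K-b^2I)W_x-g\sigma W^\perp,\qquad f^2=-W^{\sigma_t}.
$$

Since $\sigma_t=-u\sigma_x$, (1.7) and (2.7) give $\|(f^1,f^2)\|_{X^3}\lesssim w^2$. Proposition 2.1 with $k=3$ yields

$$
\|(V,W-W^\sigma)\|_{X^3}+\|V_t\|_{X^2}\lesssim\varepsilon e^{-\gamma t}+\beta^2.\tag{2.8}
$$

This proves (1.8).

### 2.5. Curl-type estimate and the drift

Assume the hypotheses of assertion 3. Fix a line $y$ and put

$$n=|\partial_y(V_1,W_1)|_1,\qquad p=|\sigma_y|_1,\qquad z=|\Sigma_y-\zeta_y\Sigma_s|_1.$$

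By the divergence constraints, $|\partial_y(V_2,W_2)|_1\lesssim w$.

**Lemma 2.3.** *We have*

$$
n\lesssim n(0)e^{-\gamma t}+w(1+p^*),\qquad p^*\lesssim z^*+\beta(n(0)+\varepsilon).\tag{2.9}
$$

*Proof.* The first equation of (1.5) reads

$$G\big(\rho(V_t+2uV_x+aV)+\kappa W_x\big)+g\rho\nabla\phi+g\sigma\mathbf e_2+\nabla q=0.$$

Take $\partial_y$ of its first component minus $\partial_x$ of its second. With

$$\omega=(GV_y)_1-(GV_x)_2,\qquad \chi=(GW_y)_1-(GW_x)_2,$$

we obtain

$$
\rho(\omega_t+2u\omega_x+a\omega)+\kappa\chi_x=g\sigma_x+f^1,\qquad \chi_t+\omega_x=f^2.
$$

Each term of $f^1$ and $f^2$ is a product of three factors:

- a smooth function of $(r,b,\sigma,V,W)$;
- a component of $\nabla(r,b,\sigma,V,W)$;
- a component of $(V,W,V_t,V_x,W_x)$.

Since $H^1(\mathbb T)$ is an algebra, (1.7) gives $|(\sigma_x,f^1,f^2)|_1\lesssim w(1+n+p)$. Also $|G-I|_1\lesssim w$ and $\langle\partial_yW_1\rangle=0$, so

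$$\big|(\omega,\chi-\langle\chi\rangle)-\partial_y(V_1,W_1)\big|_1\lesssim w(1+n).$$

Multiply the equation for $\omega$ by $r/\rho$. Apply the scalar form of Lemma 2.2 to $(\omega,\chi-\langle\chi\rangle)$ and to its $x$-derivative. This gives

$$
n\lesssim n(0)e^{-2\gamma t}+w(1+n)+\int_0^te^{-2\gamma(t-t')}w(1+n+p)\,dt'.
$$

Since $w\le2\delta$, the terms containing $n$ on the right can be absorbed. This proves the first bound. Finally,

$$
\sigma_y=(\Sigma_y-\zeta_y\Sigma_s)(s,y)+\Sigma_s(s,y)\,\partial_x^{-1}\partial_yW_1.\tag{2.10}
$$

Thus $p\lesssim z+\beta n$, and the second bound follows from the first. ∎

The next lemma is a form of Kelvin's circulation theorem on a field line.

**Lemma 2.4.** *Let $\Pi=(AV)_1$ and $\vartheta=\zeta+\langle\Pi\rangle/(ar)$. Then*

$$
|\vartheta-\zeta|\lesssim w,\qquad |ar\vartheta_t+g\langle\sigma\phi_x\rangle|\lesssim w|V|_1,\tag{2.11}
$$

$$
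|\vartheta_y-\zeta_y|\lesssim n+w(1+p),\qquad |ar\vartheta_{yt}+g\langle\sigma_y\phi_x\rangle|\lesssim p|V|_1+w(n+w).\tag{2.12}
$$

*Proof.* Let $\mathbf t=(1,\phi_x)$. Then $\Pi=\rho v\cdot\mathbf t$ and $D\mathbf t=v_x-u_x\mathbf t$. Taking the scalar product of the momentum equation with $\mathbf t$ gives

$$
\Pi_t+(u\Pi)_x+a\Pi=\rho\big(\tfrac12|v|^2\big)_x-\big(P-\tfrac12|M|^2\big)_x-g\rho\phi_x.
$$

Averaging in $x$, we find

$$
ar\vartheta_t=g\langle\sigma_x\phi\rangle-\tfrac12\langle\sigma_x|v|^2\rangle-a\big\langle((A-rI)V)_1\big\rangle.
$$

This proves (2.11). For (2.12), differentiate this identity and the definition of $\vartheta$ in $y$. Then use

$$\partial_y\langle\sigma_x\phi\rangle=-\langle\sigma_y\phi_x\rangle+\langle\sigma_xW_1\rangle,$$

together with $|\partial_y(A-rI)|_1\lesssim p+n+w$, $|\partial_y(V,v)|_1\lesssim n+w$ and $|\vartheta_t|\lesssim w^2$. ∎

### 2.6. Completion of the proof

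It remains to prove (1.9). Put $\mathcal Z=\varepsilon_1+z^*$. By (2.9), $n^*+p^*\lesssim\mathcal Z$. Hence (2.12) gives

$$|\zeta_y|\lesssim\mathcal Z+\int_0^tw\mathcal Z\,dt'.$$

Since $z\lesssim\varepsilon_1+\beta|\zeta_y|$ and $\beta$ is small, we obtain $\mathcal Z\lesssim\varepsilon_1+\beta\int_0^tw\mathcal Z\,dt'$. Gronwall's inequality yields $\mathcal Z\lesssim\varepsilon_1e^{C\beta^2t}$, uniformly in $y$. ∎

## 3. Proof of Corollary 1.1

The initial flux function is $\psi=mx_2+O(\varepsilon)$ in $H^5$. Inverting it in $x_2$ and relabelling by the mean height gives

$$\|\phi^0\|_{H^5}+\|b-m\|_{H^4}+\|(V^0,W^0)\|_{H^4}\lesssim\varepsilon.$$

The norm $\|f\|_{X^4}+\|f_y\|_{\infty,1}$ is bounded by $C\|f\|_{H^4}$. In this norm, $\varrho^0(x,y+\phi^0)$ and $\bar\rho(y+\phi^0)-\bar\rho(y)$ are both $O(\varepsilon)$ by the chain rule. They remain so after the change of variable $x\mapsto s$. Therefore

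$$\|(r-\bar\rho,b-m)\|_{W^{1,\infty}}+\varepsilon_1\lesssim\varepsilon,$$

and Theorem 1.1 applies.

Suppose first that $\bar\rho$ and the data are smooth. We have

$$\varrho=r+\sigma-\bar\rho(y+\phi),\qquad v=J^{-1}FV,\qquad M=bJ^{-1}(1,\phi_x).$$

Thus (1.7)–(1.9) give a smooth global solution satisfying (1.10), (1.11) and $\|\nabla P\|_{L^\infty}\le C$.

To treat general data we need an $H^4$ bound. We work in Eulerian variables on $[0,T]$. Let

$$\mathcal E=\sum_{|\alpha|\le4}\int\big(\rho|\partial^\alpha v|^2+|\partial^\alpha M|^2+|\partial^\alpha\rho|^2\big).$$

The highest-order magnetic terms in $\mathcal E'$ cancel, since $M$ is divergence-free and tangent to the walls. By Moser's inequalities and (1.11),

$$\mathcal E'\le C_T\big(\mathcal E+\mathcal E^{1/2}\|\nabla P\|_{H^4}\big).$$

The pressure solves

$$
\Delta P=\rho^{-1}\nabla\rho\cdot(\nabla P-M\cdot\nabla M)+\partial_iM_j\partial_jM_i-\rho\,\partial_iv_j\partial_jv_i,\qquad\partial_2P|_{\partial\Omega}=-g\rho.
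$$

Hence $\|\nabla P\|_{H^4}\le C_T(\mathcal E^{1/2}+\|\nabla P\|_{H^3})$. Interpolating the last norm between $L^2$ and $H^4$, we get $\mathcal E'\le C_T(1+\mathcal E)$.

Now approximate $\bar\rho$ in $C^4$, $\varrho^0$ in $H^4$, and the stream functions of $v^0$ and $N^0$ in $H^5$ by smooth functions, keeping the stream functions constant on the walls. Compactness gives an $H^4$ solution satisfying (1.10) and (1.11). Any $H^4$ solution is a solution of (1.5) while $M_1>0$. So uniqueness, and the convergence statements for $\Sigma=0$, follow from Theorem 1.1.

Finally,

$$\frac d{dt}\int\Big(\tfrac12\rho|v|^2+\tfrac12|M|^2+g\rho x_2\Big)=-a\int\rho|v|^2.$$

Thus $\int\rho|v|^2$ is integrable in time. Its derivative $2\int\rho v\cdot Dv$ is bounded by (1.3) and (1.7), so it tends to zero. ∎

## 4. Proof of Theorem 1.2

We first choose a small $d>0$, and then take $\varepsilon$ small in terms of $d$. Until $d$ is fixed in Subsection 4.4, all constants are independent of $d$ and $\varepsilon$.

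Let $\theta_0:[0,h]\to[0,2\pi]$ be smooth and nondecreasing, with

- $\theta_0=0$ for $y\le h/2-d^2$;
- $\theta_0=2\pi$ for $y\ge h/2+d^2$;
- $\theta_0'\ge d^{-2}$ wherever $\theta_0\in[\pi/2,3\pi/2]$.

Define

$$S(x,y)=S_0\big(x-\theta_0(y)/2\big),\qquad S_0(x)=\cos2x+d^2\cos x.$$

Then $r=\bar\rho$, $b=m$, $V^0=W^0=0$ and $\Sigma=\varepsilon S$. Since $\|S\|_{X^4}\le C$, all estimates of Section 2 hold with $w\lesssim\varepsilon$.

### 4.1. The phase equations

Put $\Theta=\theta_0+2\zeta$ and $\theta=\theta_0+2\vartheta$. By (1.4), (1.7) and (2.11), we have $|\theta-\Theta|\lesssim\varepsilon$ and

$$
\sigma=\varepsilon\cos(2x-\theta)+\varepsilon d^2\cos(x-\theta/2)+O(\varepsilon^2)\quad\text{in }X^3.\tag{4.1}
$$

Here $\Sigma_y-\zeta_y\Sigma_s=-\frac12\Theta_y\Sigma_s$ and $n(0)=0$. Thus (2.9) and (2.12) give, on each line,

$$
p\lesssim\varepsilon\theta_y^*+\varepsilon^2,\qquad n+|\Theta_y-\theta_y|\lesssim\varepsilon+\varepsilon^2\theta_y^*.\tag{4.2}
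$$

By (2.10),

$$
\sigma_y=\varepsilon\theta_y\sin(2x-\theta)+O(\varepsilon d^2\theta_y^*+\varepsilon^2).\tag{4.3}
$$

Let $t_0=\gamma^{-1}\log(1/\varepsilon)$. Lemma 2.4 gives $|\theta_t|\lesssim\varepsilon^2$ and $|\theta_{yt}|\lesssim\varepsilon^2(1+\theta_y^*)$. Since $\theta(0)=\theta_0$,

$$\|\theta(t)-\theta_0\|_{C^1}\le d^2\quad\text{for }t\le t_0.\tag{4.4}$$

For $t\ge t_0$, the right side of (2.8) is $O(\varepsilon^2)$.

Let $\mathcal G(y,y')$ be the Dirichlet Green function of $-m^2\partial_y^2+4m^2-g\bar\rho'$. This operator is positive by (1.6). So a nontrivial solution of the homogeneous equation that vanishes at one endpoint has no other zero in $[0,h]$. It follows that

$$
\mathcal G(y,y')\asymp\min(y,y')\,\big(h-\max(y,y')\big).\tag{4.5}
$$

By (2.6)–(2.8) and (4.1), for $t\ge t_0$ we have, uniformly on $\Omega$,

$$
\phi_x=2g\varepsilon\int_0^h\mathcal G(y,y')\sin(2x-\theta(y'))\,dy'+\phi^{(1)}+O(\varepsilon^2).\tag{4.6}
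$$

Here $\phi^{(1)}=O(\varepsilon d^2)$ contains only the frequencies $\pm1$.

Set $\tau=\varepsilon^2(t-t_0)$ and $\mathcal K(y,y')=2g^2\mathcal G(y,y')/(a\bar\rho(y))$. Inserting (4.1)–(4.3) and (4.6) into Lemma 2.4, we obtain for all $\tau\ge0$

$$
\theta_\tau=\int_0^h\mathcal K(y,y')\sin(\theta(y')-\theta(y))\,dy'+O(d^2),\tag{4.7}
$$

$$
\theta_{y\tau}=-\theta_y\int_0^h\mathcal K(y,y')\cos(\theta(y')-\theta(y))\,dy'+O(1+d^2\theta_y^*).\tag{4.8}
$$

### 4.2. Most lines remain in phase

Let $\mathcal A=[d,h-d]\setminus(h/2-d^2,h/2+d^2)$. On this set $\theta_0\in\{0,2\pi\}$. Let $\theta_+$ and $\theta_-$ be the maximum and minimum over $\mathcal A$ of $\tilde\theta=\theta-\theta_0$. We claim that

$$\theta_+-\theta_-\le Cd\qquad\text{for all }\tau\ge0.\tag{4.9}$$

By (4.5), the points $y'\notin\mathcal A$ contribute $O(d^2)$ to (4.7). Moreover $\mathcal K\ge cd$ on $\mathcal A\times[h/4,h/3]$.

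Suppose $\theta_+-\theta_-\le\pi/2$. At a maximum point of $\tilde\theta$ the integrand in (4.7) is nonpositive on $\mathcal A$, and at a minimum point it is nonnegative. Hence, for a.e. such $\tau$,

$$
\theta_+'\le-cd\int_{h/4}^{h/3}(\theta_+-\tilde\theta)\,dy'+Cd^2,\qquad \theta_-'\ge cd\int_{h/4}^{h/3}(\tilde\theta-\theta_-)\,dy'-Cd^2.
$$

Subtracting gives $(\theta_+-\theta_-)'\le-cd(\theta_+-\theta_-)+Cd^2$. Together with (4.4), this proves (4.9).

Put $\alpha(y,\tau)=\theta(y,\tau)-\theta(h/4,\tau)$ and $\Gamma(y)=\int_0^h\mathcal K(y,y')dy'$. On $Y=[h/3,2h/3]$ we have $c\le\Gamma\le C$. By (4.9), $\theta_\tau(h/4)=O(d)$, and (4.7)–(4.8) become

$$
\alpha_\tau=-\Gamma\sin\alpha+O(d),\qquad \alpha_{y\tau}=-\Gamma\alpha_y\cos\alpha+O(1+d\,\theta_y^*).\tag{4.10}
$$

Also $\alpha(h/3,\tau)=O(d)$ and $\alpha(2h/3,\tau)=2\pi+O(d)$ for all $\tau$.

### 4.3. The separating line

The first equation in (4.10) keeps $\alpha(y,\cdot)$ in $[-\sqrt d,2\pi+\sqrt d]$ for each $y\in Y$. It also shows that once $\alpha(y,\cdot)$ is outside $[3\pi/4,5\pi/4]$, it never enters that interval. After a further time $\tau_d$, depending only on $d$, it stays within $\sqrt d$ of $0$ if it was below the interval, and within $\sqrt d$ of $2\pi$ if it was above.

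The compact sets

$$I_\tau=\{y\in Y:\ 3\pi/4\le\alpha(y,\tau)\le5\pi/4\}$$

therefore decrease with $\tau$. They are nonempty by continuity.

Fix $y\in I_\tau$. Then $-\Gamma\cos\alpha\ge c$ throughout $[0,\tau]$. By (4.4) and the choice of $\theta_0$, at slow time zero we have

$$\alpha_y>\tfrac12d^{-2},\qquad \theta_y^*<2\alpha_y.$$

While these inequalities hold, (4.10) gives $\alpha_{y\tau}\ge c_1\alpha_y$ for a fixed $c_1>0$. Thus $\alpha_y=\theta_y$ increases, and both inequalities persist. We conclude that

$$\alpha_y(y,\tau)\ge e^{c_1\tau}\qquad\text{on }I_\tau.$$

It follows that $\alpha(\cdot,\tau)$ crosses $[3\pi/4,5\pi/4]$ exactly once. So $I_\tau$ is an interval of length at most $2e^{-c_1\tau}$, and $\bigcap_\tau I_\tau$ is a single point $y_*$, with $|y_*-h/2|\le d^2$.

Take $c_0=c_1/2$, and take the constant in $T_\varepsilon$ large. For $t,y,y'$ as in the theorem, $y$ and $y'$ lie on opposite sides of $I_{\tau-\tau_d}$. Hence

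$$\theta(y',t)-\theta(y,t)=2\pi+O(\sqrt d).\tag{4.11}$$

### 4.4. The jumps of the density and of the field

Write $[f]=f(\cdot,y')-f(\cdot,y)$, and let $f_{(k)}$ be the $k$-th Fourier coefficient of $f$ in $x$. By (4.1) and (4.11),

$$
|[\sigma]_{(1)}|\ge\tfrac12\varepsilon d^2,\qquad |[\sigma]_{(2)}|\lesssim\varepsilon\sqrt d.\tag{4.12}
$$

This gives the jump of the density.

For the field, keep $y,y'$ fixed and subtract the first components of (1.5) on these two lines, for times after $t_0$. Since $|y-y'|\le2\varepsilon^2$, (1.7) and the divergence constraints give

$$\big|[(q_x,V_2,W_2,\partial_tV_2,\partial_xV_2,\partial_xW_2)]\big|_0\lesssim\varepsilon^3.$$

We also have $|V|_1+|V_t|_0\lesssim\varepsilon^2$ by (2.8). Pointwise,

$$|[A]|+|[B]|\lesssim\varepsilon,\qquad |[K]|\lesssim|[W]|+\varepsilon^4.$$

With $f=-g[\sigma]\phi_x(\cdot,y)$ and coefficients evaluated on the line $y$, we obtain

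$$
A_{11}([V_1]_t+a[V_1])+B_{11}[V_1]_x+K_{11}[W_1]_x=f+O\big(\varepsilon^3+\varepsilon|[W_1]|_0\big)
$$

in $L^2(\mathbb T)$, together with $[W_1]_t+[V_1]_x=0$.

Now $|f|_0\lesssim\varepsilon^2$. Also $|f_t|_0\lesssim\varepsilon^3$, because $\sigma_t=-u\sigma_x$ and $\phi_{xt}=\partial_xV_2$. Therefore

$$\mathcal R=\Big([V_1]-\frac{\langle f\rangle}{a\bar\rho(y)},\ \ [W_1]-m^{-2}\partial_x^{-1}f\Big)$$

solves (2.3) with sources of size $O(\varepsilon^3+\varepsilon|\mathcal R|_0)$. By Lemma 2.2,

$$|\mathcal R|_0\lesssim\varepsilon e^{-\gamma(t-t_0)}+\varepsilon^3\lesssim\varepsilon^3\qquad\text{for }t\ge3t_0.$$

By (4.6) and (4.9), $|(\phi_x)_{(2)}|\ge c\varepsilon$ and $|(\phi_x)_{(1)}|\lesssim\varepsilon d^2$ on $Y$. Up to $O(\varepsilon^2)$, both $\sigma$ and $\phi_x$ contain only the frequencies $\pm1$ and $\pm2$. Thus (4.12) gives

$$
|f_{(3)}|\ge g\big|[\sigma]_{(1)}(\phi_x)_{(2)}+[\sigma]_{(2)}(\phi_x)_{(1)}\big|-C\varepsilon^3\ge(c-C\sqrt d)\,\varepsilon^2d^2-C\varepsilon^3.
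$$

Fix $d$ small. For small $\varepsilon$ we get $|[W_1]_{(3)}|\ge c\varepsilon^2$. Since $M_1=m/(1+W_1)$, this completes the proof of (1.12).

Now choose $y,y'=y_*\mp e^{-c_0\varepsilon^2t}$. The points compared in (1.12) lie on one vertical segment of length at most $4e^{-c_0\varepsilon^2t}$. This gives the lower bounds for $\partial_2\rho$ and $\partial_2M_1$, and the divergence of the Hölder norms. From $\operatorname{div}M=0$ and $M_x=O(\varepsilon)$ we have

$$\operatorname{curl}M=-(1+\phi_x^2)\,\partial_2M_1+O(\varepsilon),$$

and (1.13) follows.

Finally, at every $\tau\ge0$ some line in $Y$ has $\alpha=\pi/2$. By (4.10), $\theta_\tau\le-c$ on that line for a slow time of length at least $c$. Since $|\theta-\Theta|\lesssim\varepsilon$ and $\Theta_t=2\langle V_1\rangle$, we have $|\langle V_1\rangle|\ge c\varepsilon^2$ at some moment in that interval. This proves the last assertion. ∎

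## 5. Well-posedness and regularity

We prove Proposition 2.2.

### 5.1. Existence and uniqueness

For $\nu>0$ the operator $\Lambda$ is bounded, and $\Sigma_\nu$ is a trigonometric polynomial in $s$. By Lemma 2.1, $(1.5)_\nu$ is an ordinary differential equation for $(V,W,\zeta)$ in

$$(X^4\cap\mathcal H)\times(X^4\cap\mathcal H_0)\times L^\infty(0,h).$$

Its right side is Lipschitz on the set where $\|(V,W)\|_{X^4}$ is small. By Subsection 2.3, its solution is global and satisfies (1.7) uniformly for small $\nu$.

Consider two such solutions, with parameters $\nu$ and $\nu'$. Let $\mathcal D$ be the $L^2$ norm of the difference of $(V,W,\zeta)$. The difference of $(V,W)$ solves (2.2) with the coefficients of the first solution.

Since $\Sigma_s$ is bounded, the differences of $\sigma,A,B,K$ are $O(\mathcal D+\nu+\nu')$ in $L^2$. In the sources they multiply bounded functions. The terms containing $\Lambda_\nu-\Lambda_{\nu'}$ are $O(\nu+\nu')$ by (A.5). Lemma 2.2 and $\zeta_t=\langle V_1\rangle$ give

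$$\mathcal D(t)\le C\int_0^t(\mathcal D+\nu+\nu')\,dt'.$$

So the solutions converge in $C([0,T];L^2)$ as $\nu\to0$. By the uniform bounds, the limit solves (1.5) and satisfies (1.7).

The same estimate with $\nu=\nu'=0$ proves uniqueness. Indeed, only the first of the two solutions needs to be small.

### 5.2. Horizontal regularity

Let the data be smooth, and put $\mathcal N_k=\|(V,W)\|_{X^k}+\|\Sigma\|_{X^k}$. We argue by induction on $k\ge5$ for $(1.5)_\nu$. The constants may depend on $k$ and on the bound already obtained for $\mathcal N_{k-1}$, but not on $\nu$.

Differentiating $AZ+\nabla q=f$ in $x$ and applying Lemma 2.1 in the algebra $X^3$ shows that $(1.5)_\nu$ is also an ordinary differential equation in $X^k$. It also gives $\|(V_t,\nabla q)\|_{X^{k-1}}\le C\mathcal N_k$.

By (A.1), the commutators in the proof of Proposition 2.1 are now $O(\mathcal N_4\mathcal N_k)$. By (A.2), the source is $O(\|\Sigma\|_{X^k}+\mathcal N_4\mathcal N_k)$. The two applications of Lemma 2.2 in that proof give

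$$
\mathcal N_k(t)\le C\mathcal N_k(0)e^{-\gamma t}+C\|\Sigma\|_{X^k}+C\int_0^te^{-\gamma(t-t')}\mathcal N_4\,\mathcal N_k\,dt'.
$$

Hence $\mathcal N_k$ is bounded on bounded time intervals. If $\Sigma=0$, then $\mathcal N_4$ is integrable in time, and $\mathcal N_k\le Ce^{-\gamma t}$. These bounds pass to the limit $\nu\to0$.

### 5.3. Vertical regularity

Let $\mathcal C_l$ be the class of functions whose derivatives $\partial_y^i\partial_x^j$, for $i\le l$ and all $j$, are bounded on $\Omega\times[0,T]$. We have shown that $V,W,\zeta,V_t,\nabla q\in\mathcal C_0$. Suppose they belong to $\mathcal C_l$. The identities used for (2.1) then give

$$V_2,\ W_2,\ \partial_tV_2,\ q_x\in\mathcal C_{l+1}.$$

Regard these four functions as given. The first components of (1.5), together with $\zeta_t=\langle V_1\rangle$, form a system on $\mathbb T$ for $(V_1,W_1,\zeta)$ with parameter $y$. Multiply its first equation by $r/A_{11}$. Then apply $\partial_y^l$ and a difference quotient in $y$.

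The result is a system of the form (2.3). Its source is affine in the difference quotient of $\partial_y^l(V_1,W_1,\zeta)$ and contains no derivatives of that quotient. The coefficients and the free term of this source are bounded in $\mathcal C_0$, uniformly in the step.

Differentiating in $x$ and using Lemma 2.2 and Gronwall's inequality, we obtain $V_1,W_1,\zeta\in\mathcal C_{l+1}$. The momentum equation then gives $\partial_tV_1,q_y\in\mathcal C_{l+1}$. By induction, the solution is smooth in space. Smoothness in time follows from (1.5) and the Neumann problem that it implies for $q$.

If $\Sigma=0$, then $\zeta$ does not enter the equations for $(V,W)$. At each step the coefficients and the free term of the source decay exponentially, as do the $x$-derivatives of the principal coefficients. The same induction therefore gives exponential decay of all spatial derivatives of $(V,W)$. ∎

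## Appendix A. Analytic tools

For $k\ge1$ we use the standard Moser inequalities on $\mathbb T$:

$$
\begin{aligned}
|f\tilde f|_k&\le C_k\big(\|f\|_{L^\infty}|\tilde f|_k+|f|_k\|\tilde f\|_{L^\infty}\big),\\
|[\partial_x^k,f]\tilde f|_0&\le C_k\big(\|f_x\|_{L^\infty}|\tilde f|_{k-1}+|f_x|_{k-1}\|\tilde f\|_{L^\infty}\big),\\
|\Phi(f)|_k&\le C(k,\Phi,\|f\|_{L^\infty})\,|f|_k\qquad(\Phi\text{ smooth},\ \Phi(0)=0).
\end{aligned}\tag{A.1}
$$

For a diffeomorphism $s$ of $\mathbb T$ with $\frac12\le s_x\le2$, we use the composition estimate

$$
|f\circ s|_k\le C_k\big(|f|_k+\|f'\|_{L^\infty}|s_x-1|_{k-1}\big).\tag{A.2}
$$

Since $H^1(\mathbb T)\subset L^\infty$, the spaces $X^k$ with $k\ge3$ are algebras, and

$$
\|f\tilde f\|_{X^k}\lesssim\|f\|_{X^4}\|\tilde f\|_{X^k},\qquad2\le k\le4.\tag{A.3}
$$

For $k=3,4$ we also have

$$
\max_{j\le k}\|[\partial_x^j,f]\tilde f\|_{2,0}+\max_{j\le k-2}\|[\partial_x^j,f]\tilde f\|_{\infty,0}\lesssim\|f\|_{X^4}\|\tilde f\|_{X^{k-1}}.\tag{A.4}
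$$

For the first term, use Leibniz's rule and estimate $\partial_x^if$, $i=1,2,3,4$, in $L^\infty$, $L^\infty_yL^2_x$, $L^2_yL^\infty_x$ and $L^2$, respectively. For the second, use $|[\partial_x^j,f]\tilde f|_0\lesssim|f|_2|\tilde f|_{j-1}$ for $j=1,2$.

Finally, $\Lambda_\nu$ is skew-adjoint, and its symbol $ik(1+\nu^2k^2)^{-1/2}$ is $1$-Lipschitz in $k$. Fourier series and the bound $\sum_k|k||f_{(k)}|\lesssim|f_x|_1$ give

$$
\begin{gathered}
|\Lambda f|_k\le|f_x|_k,\qquad |[\Lambda,f]\tilde f|_0\lesssim|f_x|_1|\tilde f|_0,\qquad |(\Lambda-\partial_x)f|_0\le\nu|f|_2,\\
|(\Lambda^{-1}-\partial_x^{-1})f|_0\le\nu|f|_0\quad\text{if }\langle f\rangle=0.
\end{gathered}\tag{A.5}
$$
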